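\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{\sc Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{Cone}

\title{The operad of operahedra from a mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of G.~Laplante-Anfossi's theorem that the Loday realizations of the operahedra form a cellular colored operad compatible with their bot-top diagonals. The diagonal writes a point of a $k$-dimensional face as the midpoint of two points lying in faces of total dimension at most $k$. Averaging over these two points is therefore a contraction, and its fixed points give the composition maps. We also reprove the formulas for the image of the diagonal, for an arbitrary polytope and for the operahedra.
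\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{State of the art}
The map $z\mapsto(z,z)$ cuts through the faces of the square $P\times P$ of a polytope, so it has to be deformed before it can act on cellular chains. N.~Masuda, H.~Thomas, A.~Tonks and B.~Vallette \cite{MTTV} did this with the \emph{bot-top diagonal}, which comes from the fiber polytopes of \cite{BS}. They also found a compatible operad structure on J.-L.~Loday's associahedra \cite{Loday}. The obstacle is that a facet of such an associahedron is a product of \emph{weighted} associahedra, which need not be affinely equivalent to the standard ones. They overcame it with a non-affine \emph{transition map} \cite[Proposition 7]{MTTV}, built by induction on the dimension from a filtration of the polytope by iterated diagonals.

G.~Laplante-Anfossi \cite{LA} extended this picture to the operahedra, the polytopes which govern homotopy operads. His main theorem \cite[Theorem 4.18]{LA} states that their Loday realizations form a colored operad on which the diagonals are a morphism of operads. The proof determines the faces of these realizations through a system of inequalities, controls their diagonals by an induction on boolean matrices, and quotes the transition map from \cite{MTTV}. B.~Delcroix-Oger, G.~Laplante-Anfossi, V.~Pilaud and K.~Stoeckl \cite{DLPS} later classified the compatible diagonals, taking the operad structure from \cite{LA}. We know of no other proof.

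\subsection*{Present results}
We prove that theorem, for the same polytopes and the same maps, from elementary facts about polytopes (Theorem~\ref{thm:main}). On the way we recover the universal formula for the diagonal of a polytope (Theorem~\ref{thm:universal}), the formula for the operahedra (Theorem~\ref{thm:formula}) and the fundamental hyperplane arrangement of the permutahedron (Corollary~\ref{cor:arrangement}). These are Theorems 1.26, 3.16 and 3.6 of \cite{LA}.

The main simplification concerns the transition map. Write the diagonal as $z\mapsto(z^-,z^+)$, and let $\delta(z)$ be the dimension of the smallest face containing $z$. Then
\[
z=\tfrac12(z^-+z^+)\qquad\text{and}\qquad \delta(z^-)+\delta(z^+)\le\delta(z).
\]
By the identity, a map which commutes with diagonals is fixed by the averaging operator $Af(z)=\frac12(f(z^-)+f(z^+))$. By the inequality, $A$ is a contraction once the values at the vertices are prescribed. A single estimate (Lemma~\ref{lem:mean}) thus gives existence, uniqueness and continuity, with no induction on the dimension and no filtration. It also gives a formula for the operadic composition in terms of coin tossing (Remark~\ref{rem:composition}).

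Two smaller changes shorten the combinatorial part. Writing the operahedra as Minkowski sums gives their faces for all weights at once. The induction on matrices is replaced by the choice of a cycle in a bipartite graph.

Several ingredients are not new. The inequality above is the tightness of \cite{BS,MTTV}. Averaging iterated diagonals, and deducing the operad axioms from a uniqueness statement, are ideas of \cite{MTTV}; what we add is the contraction estimate. Proposition~\ref{prop:diagonal}(1) is the polar form of \cite[Proposition 1.3]{LA}, which goes back to \cite[Proposition 6]{MTTV} and is related to \cite{FS}. Minkowski decompositions of the kind used here are due to A.~Postnikov \cite{Postnikov} for the associahedra and to V.~Pilaud \cite{Pilaud} for a class containing the standard weight operahedra. The intersection graph of two partitions is used to study diagonals in \cite{DLPS}, and our cycle argument is the classical one behind the unimodularity of bipartite incidence matrices. None of these results is assumed below.

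We do not revisit the computation of signs on cellular chains in \cite[Section 4.3]{LA}. It applies unchanged, since the operad and the diagonals are the same.

\subsection*{Future directions}
Section~\ref{sec:general} holds for all polytopes, so it can also supply the transition maps for other families, such as the multiplihedra \cite{LAM}. It attaches to every ordered polytope a system of continuous barycentric coordinates (Remark~\ref{rem:walk}), whose finer regularity would be worth determining.

\subsection*{Conventions}
We refer to \cite{Ziegler} for polytopes. Faces are non-empty. The \emph{carrier} of a point $x\in P$ is the smallest face containing it, and $\delta(x)$ is the dimension of the carrier. The \emph{tangent cone} $\cone(P-x)$ depends only on the carrier $F$ of $x$ and is denoted by $T_F$. It is the polar of the normal cone of $F$, and $F'\subset F$ implies $T_{F'}\subset T_F$. At a vertex, it is generated by the directions of the edges leaving that vertex. For $S\subset E$ and $d\in\RR^E$, we write $\one_S$ for the characteristic vector of $S$ and $d(S)=\sum_{e\in S}d_e$.

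\section{Diagonals of polytopes and transition maps}\label{sec:general}

This section concerns arbitrary polytopes. We define the diagonal from a lexicographic order, which removes all genericity assumptions, and read its image from tangent cones. We then construct the maps which commute with it.

\subsection{Pointwise and cellular descriptions}
A list of linear forms separating the points of $\RR^n$ defines a \emph{lexicographic order}: a vector is \emph{positive} if the first form which does not vanish on it takes a positive value, and $x\prec y$ if $y-x$ is positive. The list $(x_1,\dots,x_n)$ gives the \emph{standard order}, and the list $(\langle v,-\rangle,x_1,\dots,x_n)$ gives the \emph{$v$-order}. A polytope has a least and a greatest point, found by optimizing the forms in turn. In this section every ambient space carries a lexicographic order.

\begin{definition}[Diagonal]
For a point $z$ of a polytope $P$, let $z^-$ and $z^+$ be the least and the greatest point of $P_z=P\cap(2z-P)$. The \emph{diagonal} of $P$ is the map $\triangle_P(z)=(z^-,z^+)$.
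\end{definition}

The reflection in $z$ preserves $P_z$ and reverses the order. Hence $\triangle_P$ is a section of the midpoint map $\mu(x,y)=\frac12(x+y)$.

A vector $v$ \emph{positively orients} $P$ if it is orthogonal to no edge of any $P_z$. In that case $\langle v,-\rangle$ has a unique minimizer and a unique maximizer on each $P_z$, and this pair is the \emph{bot-top diagonal} $\triangle_{(P,v)}(z)$ of \cite{MTTV,LA}. So $\triangle_{(P,v)}$ is the diagonal for the $v$-order.

Let $x,y\in P$ have carriers $F,G$ and midpoint $z$. The point $y+d$ lies in $P_z$ exactly when $x-d$ and $y+d$ lie in $P$. Therefore
\begin{equation}\label{eq:K}
\text{the tangent cone of $P_z$ at $y$ is}\quad K(F,G):=(-T_F)\cap T_G .
\end{equation}

\begin{proposition}\label{prop:diagonal}
The diagonal has the following properties.
\begin{enumerate}
\item Its image is the union of the faces $F\times G$ such that $K(F,G)$ contains no positive vector. These faces form a subcomplex $\D_P$ of $P\times P$.
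\item It is a homeomorphism onto its image, and the preimages of the faces in $\D_P$ form a polytopal subdivision of $P$.
\item Its restriction to a face $H$ is $\triangle_H$. In particular $z^\pm=z$ if $z$ is a vertex.
\item We have $\delta(z^-)+\delta(z^+)\le\delta(z)$ for all $z\in P$.
\item In a product $P\times Q$ we have $(z,w)^\pm=(z^\pm,w^\pm)$, where the factors carry the orders induced from the ambient space of the product.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) With the notation of \eqref{eq:K}, the pair $(x,y)$ is in the image if and only if $y$ is the greatest point of $P_z$, that is, if and only if $K(F,G)$ contains no positive vector. This condition passes to smaller faces, whose tangent cones are smaller.

(2) By (1) the image is compact. The affine map $\mu$ restricts to a continuous bijection from it to $P$, with inverse $\triangle_P$. So this restriction is a homeomorphism, and it carries $\D_P$ to a polytopal complex covering $P$.

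(3) A face containing the midpoint of a segment of $P$ contains the segment. Hence $P_z=H_z$ for $z\in H$.

(4) Let $F,G,H$ be the carriers of $z^-,z^+,z$. We have $F\times G\in\D_P$ by (1) and $F,G\subset H$ by (3). So $\mu$ is an affine injection of $F\times G$ into $H$.

(5) We have $(P\times Q)_{(z,w)}=P_z\times Q_w$. For $(a,b)$ in this set, $(z^-,w^-)\preceq(a,w^-)\preceq(a,b)\preceq(z^+,b)\preceq(z^+,w^+)$.
\end{proof}

Thus $\triangle_P$ is cellular and agrees with $z\mapsto(z,z)$ on vertices, and the two maps are homotopic by convexity. A product of polytopes will always carry the componentwise diagonal. By (5), this is the diagonal for the order obtained by concatenating the lists of forms.

\subsection{The universal formula}

\begin{theorem}[Universal formula]\label{thm:universal}
Let $\mathcal S$ be a set of positive vectors such that each edge of each $P_z$ is parallel to a vector of $\mathcal S$. Then
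\[
F\times G\in\D_P\iff \mathcal S\cap K(F,G)=\emptyset .
\]
In particular, let $v$ positively orient $P$, and let $\mathcal S$ consist of the directions $d$ of the edges of the $P_z$, with signs chosen so that $\langle d,v\rangle>0$. If $\vec F_i$ and $\vec G_j$ are outer normals to the facets containing $F$ and $G$ respectively, then
\[
F\times G\subset\operatorname{Im}\triangle_{(P,v)}\iff\forall d\in\mathcal S,\quad \exists i,\ \langle\vec F_i,d\rangle<0\ \text{ or }\ \exists j,\ \langle\vec G_j,d\rangle>0 .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:diagonal}(1), it suffices to show that if $K(F,G)$ contains a positive vector, then it contains a positive direction of an edge of some $P_z$. Take $y$ and $z$ as in \eqref{eq:K}. If $y$ is a vertex of $P_z$, then $K(F,G)$ is generated by edge directions, and these cannot all be negative. Otherwise the carrier of $y$ in $P_z$ has an edge, and $K(F,G)$ contains both of its directions.

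For the second statement, a vector $d$ parallel to $P$ lies in $T_F$ if and only if $\langle\vec F_i,d\rangle\le0$ for all $i$, and likewise for $G$.
\end{proof}

\begin{remark}
The hyperplanes orthogonal to the edges of the $P_z$ form the \emph{fundamental hyperplane arrangement} of $P$ \cite{LA}. The proof also shows which of them matter for a given pair of faces. If $K(F,G)$ contains a line, the pair is not in the image. If not, it suffices to test the hyperplanes which bound the polar cone of $K(F,G)$.
\end{remark}

\subsection{The mean value property}
A map $f\colon P\to Q$ \emph{commutes with diagonals} if $f(z^\pm)=f(z)^\pm$ for all $z\in P$. Composites and products of such maps commute with diagonals. Every such map satisfies
\begin{equation}\label{eq:mean}
f(z)=\tfrac12\bigl(f(z^-)+f(z^+)\bigr)\qquad\text{for all }z\in P.
\end{equation}
The advantage of this equation is that it is linear in $f$ and does not involve $Q$.

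\begin{lemma}[Extension from the vertices]\label{lem:mean}
Every map $\varphi$ from the vertices of $P$ to $\RR^m$ has a unique bounded extension $f\colon P\to\RR^m$ satisfying \eqref{eq:mean}. This extension is continuous, and it sends each face $F$ into $C_F=\conv\{\varphi(p)\mid p\text{ a vertex of }F\}$.
\end{lemma}

\begin{proof}
Put $Af(z)=\frac12(f(z^-)+f(z^+))$. Proposition~\ref{prop:diagonal}(4) says that $A\delta\le\delta/2$. If a bounded map $h$ vanishes at the vertices, then $|h|\le\|h\|_\infty\,\delta$, because $\delta\ge1$ at all other points. Since $|Ah|\le A|h|$, induction on $n$ gives
\begin{equation}\label{eq:contraction}
|A^nh|\le2^{-n}\|h\|_\infty\,\delta\le 2^{-n}\|h\|_\infty\dim P .
\end{equation}
Taking for $h$ the difference of two solutions proves uniqueness.

For existence, start from a continuous map $f_0$ with $f_0(F)\subset C_F$ for all $F$. For instance, send the barycenter of each face $F$ to a point of $C_F$, and extend affinely over the barycentric subdivision. By Proposition~\ref{prop:diagonal}(2) and (3), each $A^nf_0$ is again continuous and sends $F$ into $C_F$. In particular it extends $\varphi$. Applying \eqref{eq:contraction} to $h=Af_0-f_0$ shows that $A^nf_0$ converges uniformly. The limit is fixed by $A$ and has the required properties.
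\end{proof}

\begin{corollary}[Rigidity]\label{cor:rigidity}
Two maps $P\to Q$ which commute with diagonals and agree on the vertices are equal. \qed
\end{corollary}

\begin{proposition}[Transition map]\label{prop:transition}
Let $\Phi$ be an isomorphism from the face poset of $P$ to that of $Q$ such that $\Phi\times\Phi$ carries $\D_P$ onto $\D_Q$. There is a unique map $\tr\colon P\to Q$ which agrees with $\Phi$ on the vertices and commutes with diagonals. It is a homeomorphism, and $\tr(F)=\Phi(F)$ for each face $F$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:mean} extends the map induced by $\Phi$ on vertices to a continuous solution $f$ of \eqref{eq:mean} with $f(F)\subset\Phi(F)$. For $z\in P$, the pair $(z^-,z^+)$ lies in some $F\times G\in\D_P$. So $(f(z^-),f(z^+))$ lies in $\Phi(F)\times\Phi(G)$, which is contained in the image of $\triangle_Q$. The midpoint of this pair is $f(z)$, so the pair is $\triangle_Q(f(z))$. Thus $f$ commutes with diagonals.

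The same construction for $\Phi^{-1}$ gives $g\colon Q\to P$ with $g(\Phi(F))\subset F$. By Corollary~\ref{cor:rigidity}, $f$ is unique and the composites $gf$ and $fg$ are identities. Hence $f$ is a homeomorphism and $f(F)=\Phi(F)$.
\end{proof}

\begin{remark}\label{rem:walk}
For a vertex $p$, let $\lambda_p\colon P\to[0,1]$ be the extension of the indicator function of $p$ given by Lemma~\ref{lem:mean}. By uniqueness,
\[
\sum_p\lambda_p(z)=1,\qquad \sum_p\lambda_p(z)\,p=z,\qquad \sum_p\lambda_p(z)\,\Phi(p)=\tr(z).
\]
Consider the random walk which moves from $z$ to $z^-$ or $z^+$ on the toss of a fair coin. After $n$ steps the expectation of $\delta$ is at most $2^{-n}\dim P$, so the walk almost surely stops at a vertex. The probability of stopping at $p$ satisfies \eqref{eq:mean}, and therefore equals $\lambda_p(z)$.
\end{remark}

\section{The operahedra as Minkowski sums}\label{sec:operahedra}

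We recall the Loday realizations of the operahedra and establish the two facts about them that we need. Their tangent cones do not depend on the weights, and substitution of trees corresponds to the inclusion of a face.

\subsection{Nested trees}
Let $t$ be a planar rooted tree, with set of internal vertices $V=V(t)$ and set of internal edges $E=E(t)$. The leaves and the root play no part in the geometry. We order $E$ by first appearance in the clockwise tour of $t$ from the root, and give $\RR^E$ the corresponding standard order.

A \emph{nest} is a non-empty connected set of edges. A \emph{nesting} $\N$ is a set of nests containing $E$, in which any two nests either are comparable under inclusion or have no vertex of $t$ in common. A \emph{corolla}, that is, a tree with one vertex, has only the empty nesting by convention.

Given $\N$, let $N_e$ be the smallest nest containing the edge $e$. The \emph{block} of a nest $N$ is $\{e\mid N_e=N\}$. It is obtained from $N$ by removing its maximal proper subnests, and it is non-empty because $N$ is connected. So the blocks partition $E$, and the characteristic vectors of the nests and of the blocks span the same space, of dimension $|\N|$. The nesting is \emph{maximal} if $|\N|=|E|$.

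\begin{definition}[Loday realization {\cite{LA}}]
Fix positive weights $\omega=(\omega_k)_{k\in V}$. For a maximal nesting $\N$, deleting $e$ from the subtree spanned by $N_e$ splits its vertices into two parts, of total weights $\alpha_e$ and $\beta_e$. Put $M(t,\N,\omega)=(\alpha_e\beta_e)_{e\in E}$. The \emph{Loday realization} $P_{(t,\omega)}\subset\RR^E$ is the convex hull of these points. We omit $\omega$ when all weights are $1$. For a corolla, $P_{(t,\omega)}$ is the point $\RR^0$.
\end{definition}

\subsection{Faces and tangent cones}
For distinct $k,l\in V$, let $[k,l]\subset E$ be the path joining them. For non-empty $S\subset E$, let $\Sigma_S$ be the simplex $\conv\{\one_{\{e\}}\mid e\in S\}$.

\begin{proposition}\label{prop:faces}
We have $P_{(t,\omega)}=\sum_{\{k,l\}}\omega_k\omega_l\,\Sigma_{[k,l]}$. There is an inclusion-reversing bijection $\N\mapsto F_\N$ from nestings to faces, under which a maximal nesting gives the vertex $M(t,\N,\omega)$. The tangent cones are
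\[
T_{F_\N}=\{d\in\RR^E\mid d(E)=0\ \text{ and }\ d(N)\ge0\text{ for all }N\in\N\}.
\]
\end{proposition}

\begin{proof}
We may assume $E\neq\emptyset$. Let $Q$ denote the Minkowski sum. For $c\in\RR^E$, the connected components of the sublevel sets $\{e\mid c_e\le s\}$, for $s\in\RR$, form a nesting $\N(c)$. In this nesting, $N_e$ is the component of $e$ at level $s=c_e$. Hence, for $e\in[k,l]$,
\begin{equation}\label{eq:argmax}
e\text{ maximizes $c$ on }[k,l]\iff[k,l]\subset N_e .
\end{equation}
Moreover $N_e$ is the union of the paths through $e$ that it contains. So $\N(c)$ determines, and is determined by, the faces of the simplices $\Sigma_{[k,l]}$ on which $c$ is maximal. The normal fan of a Minkowski sum is the common refinement of the normal fans of the summands \cite[Proposition 7.12]{Ziegler}. Thus the relatively open normal cones of $Q$ are the fibers of $c\mapsto\N(c)$.

We have $\N(c)=\N$ if and only if $c_e=m(N_e)$ for a strictly increasing function $m\colon\N\to\RR$. Indeed, if $\N(c)=\N$, take $m(N)=\max_Nc$. Conversely, given $m$, the components at level $s$ are the maximal nests among those with $m(N)\le s$, and each $N\in\N$ is one of them for $s=m(N)$. Writing $a_N$ for the increase of $m$ from $N$ to the next larger nest, the fiber over $\N$ is therefore
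\[
\Bigl\{a\one_E-\sum_{N\in\N\setminus\{E\}}a_N\one_N\ \Bigm|\ a\in\RR,\ a_N>0\Bigr\}.
\]
This cone has dimension $|\N|$, and its closure is the union of the fibers over the nestings contained in $\N$. This gives the bijection between nestings and faces of $Q$, and taking polars gives the tangent cones.

The vertices of $Q$ correspond to the maximal nestings. By \eqref{eq:argmax}, the $e$-th coordinate of such a vertex is the sum of the products $\omega_k\omega_l$ over the paths with $e\in[k,l]\subset N_e$. This sum is $\alpha_e\beta_e$, so $Q=P_{(t,\omega)}$.
\end{proof}

\subsection{Substitution}
Suppose that a vertex $i$ of a tree $t'$ has as many inputs as a tree $t''$ has leaves. Replacing $i$ by $t''$ gives a tree $t=t'\circ_it''$ with edge set $E=E'\sqcup E''$, and hence an identification
\[
\Theta\colon\RR^{E'}\times\RR^{E''}\longrightarrow\RR^E .
\]
The tour of $t$ meets $E'$ and $E''$ in the same orders as the tours of $t'$ and $t''$. So the standard order of $\RR^E$ induces the standard orders of the two factors.

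For nestings $\N'$ of $t'$ and $\N''$ of $t''$, the nesting $\N'\circ_i\N''$ of $t$ consists of the nests of $\N''$ and those of $\N'$, the latter being enlarged by $E''$ when they touch $i$. If $\N'$ and $\N''$ are maximal, so is $\N'\circ_i\N''$.

\begin{proposition}\label{prop:product}
Let $\omega$ give weight $|V(t'')|$ to $i$ and weight $1$ to the other vertices of $t'$. Then $\Theta$ maps $P_{(t',\omega)}\times P_{t''}$ onto a face of $P_t$, and it sends the vertex $\bigl(M(t',\N',\omega),M(t'',\N'')\bigr)$ to $M(t,\N'\circ_i\N'')$.
\end{proposition}

\begin{proof}
Minimize $x(E'')$ on each summand $\Sigma_{[k,l]}$ of $P_t$. If $k$ and $l$ both lie in $t''$, we obtain the whole simplex, and these simplices add up to $P_{t''}$. Otherwise we obtain $\Sigma_{[k,l]\cap E'}$, and $[k,l]\cap E'$ is the path joining the images of $k$ and $l$ in $t'$. The path joining $a$ and $b$ in $t'$ arises $\omega_a\omega_b$ times, so these simplices add up to $P_{(t',\omega)}$.

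For the vertices, compare the numbers $\alpha_e$ and $\beta_e$. For $e\in E''$, the nest $N_e$ is unchanged. For $e\in E'$, the only possible change is that the vertex $i$, of weight $|V(t'')|$, is replaced by $|V(t'')|$ vertices of weight $1$, all on the same side of $e$.
\end{proof}

\section{The image of the diagonal}\label{sec:image}

We now find the edge directions required by the universal formula. They show that the diagonals chosen in \cite{LA} are those of the standard order.

Let $D(E)$ be the set of pairs $(I,J)$ of disjoint non-empty subsets of $E$ with $|I|=|J|$ and $\min(I\cup J)\in I$.

\begin{definition}[Principal vector {\cite{LA}}]
A vector $v\in\RR^E$ is \emph{principal} if $v(I)>v(J)$ for all $(I,J)\in D(E)$.
\end{definition}

An example is $v=(2^{-1},2^{-2},\dots,2^{-|E|})$.

\begin{lemma}[Edge directions]\label{lem:cycle}
Let $P=P_{(t,\omega)}$. Each edge of each $P_z$ is parallel to $\one_I-\one_J$ for some $(I,J)\in D(E)$.
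\end{lemma}

\begin{proof}
Let $y$ be an interior point of the edge, and let $F_\N$ and $F_{\N'}$ be the carriers in $P$ of $2z-y$ and $y$. The line $L$ through the origin parallel to the edge is the largest linear subspace of the tangent cone of $P_z$ at $y$. By \eqref{eq:K} and Proposition~\ref{prop:faces}, it is defined by $d(N)=0$ for $N\in\N\cup\N'$. Equivalently,
\begin{equation}\label{eq:L}
L=\{d\mid d(B)=0\text{ for every block $B$ of $\N$ or of $\N'$}\}.
\end{equation}
Form the bipartite multigraph with the blocks of $\N$ on one side and those of $\N'$ on the other, in which each $e\in E$ joins the two blocks containing it. Take $d\in L$ non-zero. No block contains exactly one element of the support of $d$, so this support contains a cycle, possibly of length two. The cycle has even length. Put its elements alternately in $I$ and $J$, with the least one in $I$. Then $\one_I-\one_J$ sums to zero on every block, so it spans $L$.
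\end{proof}

\begin{theorem}[Formula for the operahedra]\label{thm:formula}
Every principal vector $v$ positively orients $P=P_{(t,\omega)}$, and $\triangle_{(P,v)}$ is the diagonal of $P$ for the standard order. The face $F_\N\times F_{\N'}$ lies in its image if and only if, for all $(I,J)\in D(E)$,
\[
\exists N\in\N,\ |N\cap I|>|N\cap J|\qquad\text{or}\qquad\exists N'\in\N',\ |N'\cap I|<|N'\cap J| .
\]
\end{theorem}

\begin{proof}
The vectors $\one_I-\one_J$ with $(I,J)\in D(E)$ are positive for the standard order, and they have positive scalar product with $v$. By Lemma~\ref{lem:cycle}, $v$ positively orients $P$, and these vectors can serve as $\mathcal S$ in Theorem~\ref{thm:universal} for both the standard order and the $v$-order. The two diagonals thus have the same image. Being sections of $\mu$, they are equal. Finally, by Proposition~\ref{prop:faces}, the displayed condition says that $\one_I-\one_J\notin K(F_\N,F_{\N'})$.
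\end{proof}

When all the edges of $t$ share a vertex, $P_t$ is the permutahedron, and Lemma~\ref{lem:cycle} is sharp.

\begin{corollary}\label{cor:arrangement}
The fundamental hyperplane arrangement of the permutahedron consists of the hyperplanes $x(I)=x(J)$ for $(I,J)\in D(E)$.
\end{corollary}

\begin{proof}
It remains to see that each pair $I=\{i_1,\dots,i_r\}$, $J=\{j_1,\dots,j_r\}$ occurs. Every non-empty subset of $E$ is a nest, so every partition of $E$ is the set of blocks of a nesting. Choose $\N$ with blocks $\{i_s,j_s\}$ and $\N'$ with blocks $\{j_s,i_{s+1}\}$, for $s$ modulo $r$, all other blocks being singletons. The space \eqref{eq:L} is then the line spanned by $\one_I-\one_J$. By \eqref{eq:K}, some $P_z$ has an edge in this direction.
\end{proof}

\section{The operad structure}\label{sec:operad}

We assemble the operahedra into an operad. Every identity to be checked holds on the vertices, and rigidity extends it to the whole polytope.

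\subsection{The composition maps}
We work in the category $\Poly$ of \cite{MTTV,LA}, with the cartesian product. Its objects are disjoint unions of polytopes. A morphism sends each polytope of the source homeomorphically onto a subcomplex of a polytope of the target, in such a way that the preimages of the faces of this subcomplex form a polytopal subdivision. Diagonals are morphisms, by Proposition~\ref{prop:diagonal}(1) and (2). So are \emph{face embeddings}, by which we mean homeomorphisms onto a face which send faces onto faces.

Define an $\mathbb N$-colored collection by
\[
O_\infty(n_1,\dots,n_k;n)=\coprod_{(t,\sigma)}P_t ,
\]
where $t$ is a tree with $n$ leaves and $\sigma\colon\{1,\dots,k\}\to V(t)$ is a bijection such that $\sigma(j)$ has $n_j$ inputs. A permutation changes $\sigma$ and acts by the identity of $P_t$. The units are the points given by the corollas.

The vertices of these polytopes are the labeled trees with a maximal nesting. They form a colored operad in sets under substitution: if nests are seen as sets of vertices, substitution just replaces a vertex by the vertices of the inserted tree and adjoins the nests of that tree. As usual, the labels of the inserted tree take the place of the label of the replaced vertex. We suppress labels from the notation.

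\begin{problem}
Extend this operad structure from the vertices to the polytopes, compatibly with the diagonals.
\end{problem}

Let $t=t'\circ_it''$, and let $\omega$ be the weight of Proposition~\ref{prop:product}. By Proposition~\ref{prop:faces}, the faces of $P_{t'}$ and of $P_{(t',\omega)}$ labeled by the same nesting have the same tangent cone. By Proposition~\ref{prop:diagonal}(1), this labeling matches their complexes $\D$. So Proposition~\ref{prop:transition} gives a transition map $\tr\colon P_{t'}\to P_{(t',\omega)}$.

\begin{definition}[Partial composition]\label{def:composition}
The map $\circ_i\colon P_{t'}\times P_{t''}\to P_t$ is $\Theta\circ(\tr\times\id)$.
\end{definition}

By Theorem~\ref{thm:formula} and the uniqueness of the transition map, this is the partial composition of \cite[Definition 4.17]{LA}.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 4.18]{LA}}]\label{thm:main}\leavevmode
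\begin{enumerate}
\item With the maps $\circ_i$ and the above actions and units, $O_\infty$ is a symmetric colored operad in $\Poly$.
\item On the vertices, it restricts to the operad of maximally nested trees.
\item For any choice of a principal vector $v$ for each tree $t$, the diagonals $\triangle_{(P_t,v)}$ form a morphism $O_\infty\to O_\infty\times O_\infty$ of symmetric colored operads in $\Poly$.
\end{enumerate}
Moreover, no other partial composition maps satisfy \textup{(2)} and \textup{(3)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:formula}, the diagonals in (3) are those of the standard orders.

The map $\tr\times\id$ is a face embedding which commutes with diagonals, by Proposition~\ref{prop:transition}. So is $\Theta$, by Proposition~\ref{prop:product} and Proposition~\ref{prop:diagonal}(3) and (5), since the standard order of $\RR^E$ induces those of $\RR^{E'}$ and $\RR^{E''}$. Hence $\circ_i$ is a face embedding which commutes with diagonals. On the vertices it is the substitution of nested trees, by Proposition~\ref{prop:product}. This proves (2).

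Each operad axiom (sequential, parallel, equivariance or unit) equates two maps from a product of operahedra to an operahedron. Both are composites of products of maps $\circ_i$ and identities, permutations of factors, and insertions of one-point factors. So both are face embeddings which commute with diagonals. They agree on the vertices by (2), and are therefore equal by Corollary~\ref{cor:rigidity}. This proves (1).

That $\circ_i$ commutes with diagonals means that
\[
\triangle(x\circ_iy)=(x^-\circ_iy^-,\ x^+\circ_iy^+),
\]
which is the compatibility of $\triangle$ with partial composition. The right-hand side is a diagonal followed by a face embedding, so this is an equality of morphisms of $\Poly$. Compatibility with the actions and the units is immediate, since these are given by identity maps and points. This proves (3).

The last assertion is Corollary~\ref{cor:rigidity} again.
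\end{proof}

\begin{remark}\label{rem:composition}
Since $\Theta$ is linear, Remark~\ref{rem:walk} gives a formula for the composition in which no weights appear:
\[
x\circ_iy=\sum_{\N',\,\N''}\lambda_{\N'}(x)\,\lambda_{\N''}(y)\,M(t'\circ_it'',\N'\circ_i\N''),
\]
where $\N'$ and $\N''$ run over the maximal nestings of $t'$ and $t''$. In words, run the coin-tossing walks from $x$ and from $y$, substitute the two nested trees at which they stop, and take the expected position.
\end{remark}

\end{document}
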